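\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}

\title{Nijenhuis pencils in general position: envelopes of plane curves and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the local classification problem for Nijenhuis pencils in general position. A generic analytic pair of compatible Nijenhuis operators in dimension $n$ lives on the manifold of plane curves of degree $n$ tangent to $n(n+1)/2$ arbitrary curves. We classify all analytic pairs with smooth spectral curve, singular points included. For $n\ge3$, a smooth pencil containing three operators in general position at one point is locally part of a single explicit pencil of dimension $n^2+n$.
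\end{abstract}

\section{Introduction}

A field of endomorphisms $L$ on a manifold $M^n$ is a \emph{Nijenhuis operator} if
$$
\mathcal N_L(X,Y)=[LX,LY]-L[LX,Y]-L[X,LY]+L^2[X,Y]=0
$$
for all vector fields $X,Y$. A \emph{Nijenhuis pencil} is a vector space consisting of such operators, and operators lying in a common pencil are called \emph{compatible}. Adding a constant multiple of $\Id$ does not change $\mathcal N_L$, so we always include $\Id$ in the pencil.

Pencils arise whenever a system has more than two Hamiltonian structures. The recursion operators of several compatible Poisson brackets, one of them non-degenerate, span a pencil. So do the operators relating the metrics of compatible brackets of hydrodynamic type \cite{Fer,Mokhov}. Conversely, Turiel's lift \cite{Turiel} turns any pencil on $M$ into a linear family of Poisson structures on $T^*M$.

Normal forms at generic and at singular points are the first two goals of Nijenhuis geometry \cite{BKM1,Problems}. For a single operator much is known, starting with the following classical fact, which we state in the holomorphic setting.

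\begin{Theorem}[\cite{Nij,Haantjes}]\label{thm:diag}
Near a point where it has $n$ distinct eigenvalues, a Nijenhuis operator equals $\diag\bigl(\lambda_1(x^1),\dots,\lambda_n(x^n)\bigr)$ in suitable coordinates.
\end{Theorem}

For pencils, the corresponding problem is to find their local normal forms and to determine the maximal ones. There are three standard families.
\begin{itemize}
\item[Type 1.] The diagonal pencil: $L=\diag\bigl(f_1(x^1),\dots,f_n(x^n)\bigr)$ with arbitrary $f_i$.
\item[Type 2.] The \emph{affine pencil}, of dimension $n^2+n$:
\begin{equation}\label{eq:affine}
L^i_j=a^i_j+x^ic_j,\qquad a^i_j,\ c_j\ \text{constant}.
\end{equation}
\item[Type 3.] The pencil $L=A+xb^\top+bx^\top+\kappa\,xx^\top$, where $A=A^\top$, $b$ and $\kappa$ are constant.
\end{itemize}
The last family comes from geodesically equivalent metrics and yields a maximal pencil of brackets of hydrodynamic type \cite{BKM2}. Types 2 and 3 both contain all constant symmetric matrices, and Konyaev \cite{Konyaev} proved that exactly two maximal pencils have this property.

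These results concern pencils with prescribed special members. As far as we know, no description was available for pencils whose members are simply in general position, even for two operators.

We give such a description in every dimension. Pairs turn out to be flexible: a generic one depends on $n(n+1)/2$ functions of one variable and is obtained from a classical envelope construction. Triples are rigid: for $n\ge3$, general position at a single point forces the whole pencil to be of Type 2.

Several ideas in the proofs are borrowed. Encoding a compatible structure by a complex surface follows Gelfand and Zakharevich \cite{GZ}. The relation between tangency conditions and branched coverings appears, for rational curves, in \cite{Hitchin,BG}. The correspondence between determinantal representations and line bundles is classical, see \cite{Beauville}. To pass through collisions of eigenvalues, we check integrability conditions where the eigenvalues are distinct and then extend them to the remaining points, as in \cite[Section 3]{BKMPN}.

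\section{Statement of the main results}

Let $L_1,\dots,L_k$ be compatible operators on $M^n$, $n\ge2$. For $t=(t_0,\dots,t_k)$ put
$$
L(t)=t_0\,\Id+\sum_{a=1}^k t_aL_a,\qquad \chi(t)=\det L(t),\qquad \tau(t)=\dd\tr L(t).
$$
Here and below $\dd$ is the differential along $M$. At a point $x\in M$, the equation $\chi(t)=0$ defines the \emph{spectral hypersurface} $C_x$ in the complex projective space $\PP^k$. It does not contain $e=(1:0:\dots:0)$.

We say that the operators are \emph{in general position} at $x$ if $C_x$ is smooth, that is, the gradient of $\chi$ in $t$ does not vanish on it. Matrices of corank at least two have codimension four. So, by Bertini's theorem, for $k\le3$ this is an open and dense condition on the matrices $L_a(x)$.

We begin with pairs, $k=2$, in the holomorphic category. Let $\mathcal P$ be the affine space of forms of degree $n$ in $t_0,t_1,t_2$ in which $t_0^n$ has coefficient $1$. Tangent vectors to $\mathcal P$ are again forms of degree $n$. We set
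$$
N=\tfrac12n(n+1),\qquad\text{so that }\dim\mathcal P=N+n .
$$
The \emph{characteristic map} $M\to\mathcal P$ sends a point $x$ to the form $\chi$ at $x$.

Fix $\chi_0\in\mathcal P$ defining a smooth curve $C$. Near a point $q\in C$, choose affine coordinates $(s,y)$ centred at $q$ in which $C$ is a graph $y=f_0(s)$. A \emph{branching of order $m\ge1$} at $q$ is a holomorphic map germ
$$
\pi(s,z)=\bigl(s,g(s,z)\bigr),\qquad g(s,0)=f_0(s),\qquad \operatorname{ord}_{s=0}\,g_z(s,0)=m .
$$
Invariantly, it is a map of a smooth surface germ to the plane, together with a curve germ $\{z=0\}$ that is mapped isomorphically onto $C$ and along which the Jacobian has a zero of order $m$. Two branchings are \emph{isomorphic} if they differ by a change of the source coordinates preserving this curve. A family of curves $y=f(s,x)$ with $f(s,p)=f_0(s)$ \emph{lifts} through $\pi$ if
$$
f(s,x)=g\bigl(s,z(s,x)\bigr)\quad\text{for a holomorphic germ $z$ with } z(s,p)=0 .
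$$

\begin{Theorem}\label{thm:pairs}
Let $\pi_1,\dots,\pi_r$ be branchings of orders $m_j$ at distinct points $q_j\in C$. Assume that $D=\sum m_jq_j$ has degree $N$ and that no non-zero form of degree $n-1$ vanishes on $D$.
\begin{itemize}
\item[\rm(a)] There is a unique germ at $\chi_0$ of an $n$-dimensional submanifold $M\subset\mathcal P$ whose curves lift through all $\pi_j$. It carries a unique pair of operators $L_1,L_2$ such that
\begin{equation}\label{eq:syz}
t_0X+t_1\,L_1X+t_2\,L_2X\equiv0 \pmod\chi\qquad\text{for all }\chi\in M,\ X\in T_\chi M .
\end{equation}
They are compatible Nijenhuis operators, and $\det L(t)=\chi(t)$ at the point $\chi$.
\item[\rm(b)] Suppose a compatible pair has spectral curve $C$ at a point $p$, and $\dd\tr L_1$, $\dd\tr L_2$ do not both vanish at $p$. Then the characteristic map identifies its germ at $p$ with one of the pairs in {\rm(a)}.
\item[\rm(c)] Two pairs in {\rm(a)} are isomorphic if and only if their branchings are isomorphic.
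\end{itemize}
\end{Theorem}

For a generic collection, all $m_j$ equal $1$ and $g_{zz}(0,0)\ne0$. We call such branchings \emph{simple folds}. The normal form then becomes elementary.

\begin{Corollary}\label{cor:env}
Let $\Gamma_1,\dots,\Gamma_N$ be germs of smooth curves having simple tangency with $C$ at $N$ points that lie on no curve of degree $n-1$. The forms near $\chi_0$ whose curves are tangent to all $\Gamma_j$ make up an $n$-dimensional manifold, on which \eqref{eq:syz} defines a compatible pair. These are exactly the pairs all of whose branchings are simple folds. The form $\chi_0$ and the germs $\Gamma_j$ are a complete set of invariants.
\end{Corollary}

\begin{Remark}
Theorem \ref{thm:pairs} puts no restriction on the Jordan types of $L_1(p)$, $L_2(p)$ beyond the smoothness of $C$. It also covers all degenerations of the envelope. For example, $g=f_0+sz+z^3$ gives an envelope with a cusp, $g=f_0+sz$ an envelope collapsed to a point, and $g=f_0+s^mz+z^2$ a collision of $m$ points of tangency. Points where $\dd\tr L_1=\dd\tr L_2=0$ are classified, less explicitly, by Proposition \ref{prop:surface}.

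The normal form is canonical. Hence real analytic pairs correspond exactly to real $\chi_0$ and to collections of branchings that complex conjugation preserves up to isomorphism.
\end{Remark}

Our second result needs no analyticity.

\begin{Theorem}\label{thm:rigid}
Let $\mathcal V$ be a Nijenhuis pencil on a $C^\infty$ or complex manifold of dimension $n\ge3$. Suppose that $\mathcal V$ contains three operators in general position at a point $p$. Then near $p$ there are coordinates, unique up to affine transformations, in which every element of $\mathcal V$ has the form \eqref{eq:affine}.

In particular, up to a change of coordinates, the affine pencil is the only maximal pencil of germs that contains a triple in general position.
\end{Theorem}

\begin{Remark}
The theorem fails for two operators in place of three, for $n=2$, and without the smoothness assumption; see Appendix B. Pencils all of whose spectral curves are singular, such as Type 1, are not classified here. Triples of symmetric matrices have singular spectral surfaces, so Theorem \ref{thm:rigid} complements \cite{Konyaev} and does not contain it.
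\end{Remark}

Section \ref{sec:alg} contains the algebra on which both theorems rest; one vanishing statement is deferred to Appendix A. In Section \ref{sec:surface} we attach a complex surface to a pair. The theorems are proved in Sections \ref{sec:pairs} and \ref{sec:rigid}.

We will use one identity from \cite{BKM1}. The torsion can be written as $\mathcal N_L(X,\cdot)=\mathcal L_{LX}L-L\,\mathcal L_XL$. Multiplying by $L^{-1}$ and taking the trace, we get for a pencil
\begin{equation}\label{eq:key}
\dd\chi(t)\bigl(L(t)X\bigr)=\chi(t)\,\tau(t)(X),\qquad\text{equivalently}\qquad
\partial_X\chi=\tau(\adj L\cdot X).
\end{equation}
Here $\adj L$ is the adjugate matrix. Both sides are polynomial in $t$, so \eqref{eq:key} holds for all complex $t$.

\section{Matrices of linear forms with smooth determinant}\label{sec:alg}

In this section $T$ is a complex vector space of dimension $n\ge2$, the $L_a$ are constant operators on $T$, $k\in\{2,3\}$, and $C=\{\chi=0\}\subset\PP^k$ is smooth. In particular, $\chi$ is irreducible. Define sheaves $E$ and $E'$ on $\PP^k$ by
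\begin{equation}\label{eq:res}
0\to T\otimes\OO(-1)\xrightarrow{\ L\ }T\otimes\OO\to E\to0,\qquad
0\to T^*\otimes\OO(-1)\xrightarrow{\ L^*\ }T^*\otimes\OO\to E'\to0 .
\end{equation}
The derivatives of $\chi$ are linear combinations of the entries of $\adj L$, so $\adj L$ vanishes nowhere on $C$. Hence $L$ has corank one on $C$, and row and column operations reduce it locally to $\diag(\chi,1,\dots,1)$. Thus $E$ and $E'$ are line bundles on $C$.

We regard the two quotient maps in \eqref{eq:res} as sections
$$
\xi\in H^0(T^*\otimes E),\qquad v\in H^0(T\otimes E').
$$
At a point $t\in C$, the covector $\xi$ has kernel $\im L(t)$, and the vector $v$ spans $\ker L(t)$. On $C$ the matrix $\adj L$ is a nowhere vanishing multiple of $v\otimes\xi$, whence
\begin{equation}\label{eq:EE}
E\otimes E'\cong\OO_C(n-1).
\end{equation}

\begin{Lemma}\label{lem:coh}
\begin{itemize}
\item[\rm(a)] $H^0(E)=T$, and $E(-1)$ has no cohomology. If $u(t)\in T$ is linear in $t$ and $\xi(u)=0$ on $C$, then $u(t)=L(t)u_0$ for a constant $u_0$. The same holds for $E'$, $T^*$, $v$, $L^*$.
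\item[\rm(b)] An operator commuting with all $L_a$ is scalar.
\item[\rm(c)] If $k=3$, then $H^1(\OO_C)=0$ and $H^1(E^{-1})=0$.
\item[\rm(d)] If $k=3$ and $n\ge3$, then $H^0\bigl(E^{-1}\otimes E'(1)\bigr)=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) follows from \eqref{eq:res} twisted by $\OO(-1)$, $\OO$ and $\OO(1)$. For (b), an eigenspace of a non-scalar commuting operator would be a proper invariant subspace of $L(t)$, and $\chi$ would factorise.

For (c), recall that $H^1$ and $H^2$ vanish for all line bundles on $\PP^3$. Apply this to $0\to\OO(-n)\to\OO\to\OO_C\to0$, and to the resolution \eqref{eq:res} of $E'(1-n)\cong E^{-1}$. Part (d) is proved in Appendix A.
\end{proof}

For curves, the operators can be recovered from the line bundle.

\begin{Lemma}\label{lem:recover}
Let $C\subset\PP^2$ be a smooth curve with equation $\chi\in\mathcal P$. Let $F$ be a line bundle on $C$ such that $F(-1)$ has no cohomology, and put $T=H^0(F)$.
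\begin{itemize}
\item[\rm(a)] $H^1(F)=0$, and for each line $\ell$ the restriction $T\to H^0(F|_{\ell\cap C})$ is bijective. In particular, $\dim T=n$ and $F$ is globally generated.
\item[\rm(b)] There are unique operators $L_1,L_2$ on $T$ such that
\begin{equation}\label{eq:rel}
t_0X+t_1L_1X+t_2L_2X=0\quad\text{in }H^0(F(1))\quad\text{for all }X\in T .
\end{equation}
They satisfy $\det L(t)=\chi(t)$. For $t\in C$, the space $\im L(t)$ consists of the sections vanishing at $t$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) follows from $0\to F(-1)\to F\to F|_{\ell\cap C}\to0$.

Since $e\notin C$, the forms $t_1,t_2$ have no common zero on $C$. So the Koszul sequence $0\to F(-1)\to F\oplus F\to F(1)\to0$ is exact, and $(Y_1,Y_2)\mapsto t_1Y_1+t_2Y_2$ is an isomorphism $T\oplus T\to H^0(F(1))$. This gives $L_1$ and $L_2$.

For $t\in C$, evaluation at $t$ is non-zero on $T$ and kills $\im L(t)$. Hence $\det L$ vanishes on $C$ and, being monic of degree $n$, equals $\chi$. The last claim holds because $L$ has corank one on $C$.
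\end{proof}

The next proposition is the algebraic reason for the rigidity of triples. Its three parts will produce a connection, remove its torsion and control its curvature.

\begin{Proposition}\label{prop:alg}
Let $k=3$.
\begin{itemize}
\item[\rm(i)] Let $B(t)\in\operatorname{End}T$ be linear in $t$, with $B(e)=0$ and $\tr(\adj L\cdot B)=0$ on $C$. Then $B(t)=[P,L(t)]$ for a constant operator $P$.
\item[\rm(ii)] Let $\Theta:\Lambda^2T\to T$ be linear, with $\xi\bigl(\Theta(LX,LY)\bigr)=0$ on $C$ for all $X,Y$. Then $\Theta(X,Y)=\alpha(X)Y-\alpha(Y)X$ for some $\alpha\in T^*$.
\item[\rm(iii)] Let $n\ge3$. Let $h(t)$ be a bilinear form on $T$, linear in $t$, with $h(e)=0$ and $\xi(Y)\,h(X,v)=\xi(X)\,h(Y,v)$ on $C$ for all $X,Y$. Then $h=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) On $C$ there is an exact sequence of vector bundles
$$
0\to\OO_C\xrightarrow{\ \xi\ }T^*\otimes E\xrightarrow{\ \eta\mapsto\eta L\ }T^*\otimes E(1)\xrightarrow{\ \zeta\mapsto\zeta(v)\ }E\otimes E'(1)\to0 .
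$$
The hypothesis says that $\xi Bv=0$. So $\xi B$ is a section of the image of the middle arrow. As $H^1(\OO_C)=0$, we have $\xi B=\eta L$ for a global section $\eta$ of $T^*\otimes E$.

By Lemma \ref{lem:coh}(a), $\eta=\xi P$ with $P$ constant. Thus $\xi(B-PL)=0$, and the same lemma gives $B-PL=LQ$ with $Q$ constant. Setting $t=e$, we find $Q=-P$.

(ii) The section $\xi\Theta$ of $\Lambda^2T^*\otimes E$ vanishes on $\ker\xi$. Hence it lies in the image of the bundle map
$$
T^*\otimes\OO_C\to\Lambda^2T^*\otimes E,\qquad\alpha\mapsto\alpha\wedge\xi,
$$
whose kernel is $E^{-1}$. As $H^1(E^{-1})=0$, we get $\xi\Theta=\alpha\wedge\xi$ with $\alpha$ constant. So the vector $\Theta(X,Y)-\alpha(X)Y+\alpha(Y)X$ defines the zero section of $E$, and it vanishes because $H^0(E)=T$.

(iii) The section $h(\cdot,v)$ of $T^*\otimes E'(1)$ is everywhere proportional to the nowhere vanishing section $\xi$. The ratio is a section of $E^{-1}\otimes E'(1)$, which is zero by Lemma \ref{lem:coh}(d). So $h(X,v)=0$ on $C$. By Lemma \ref{lem:coh}(a) for $E'$, we have $h(t)(X,\cdot)=\beta_X\circ L(t)$ with a constant covector $\beta_X$. Setting $t=e$ gives $\beta_X=0$.
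\end{proof}

\section{The surface attached to a compatible pair}\label{sec:surface}

Here and in Section \ref{sec:pairs} everything is holomorphic, and $C=\{\chi_0=0\}\subset\PP^2$ is smooth, with $\chi_0\in\mathcal P$. An \emph{admissible surface} over $C$ is a germ $S$ of a smooth complex surface along $C$, together with a holomorphic map $\pi:S\to\PP^2$, such that
\begin{itemize}
\item $\pi|_C$ is the inclusion;
\item the normal bundle $F$ of $C$ in $S$ satisfies $H^0(F(-1))=H^1(F(-1))=0$.
\end{itemize}
Isomorphisms are required to fix $C$ and to commute with $\pi$.

We use Kodaira's theorem \cite{Kodaira} in the following form. Let $C\subset S$ be a compact complex submanifold whose normal bundle $F$ has $H^1(F)=0$. Then $C$ belongs to a holomorphic family of submanifolds $\widetilde C_x\subset S$, $x\in(M,p)$, with normal bundles $F_x$, for which the natural maps $T_xM\to H^0(F_x)$ are isomorphisms. Every germ of a holomorphic family of submanifolds through $C$ is induced from this one.

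\begin{Proposition}\label{prop:surface}
Germs of compatible pairs with spectral curve $C$ at the base point are, up to isomorphism, in one-to-one correspondence with admissible surfaces over $C$. The manifold $M$ is the Kodaira family of $C\subset S$, the spectral curves are $C_x=\pi(\widetilde C_x)$, and the operators on $T_xM=H^0(F_x)$ are given by \eqref{eq:rel}.
\end{Proposition}

\begin{proof}
\emph{From a surface to a pair.} Kodaira's theorem applies by Lemma \ref{lem:recover}(a). For $x$ near $p$, the map $\pi$ embeds $\widetilde C_x$ as a smooth curve of degree $n$ that misses $e$. By semicontinuity, $F_x(-1)$ has no cohomology. Lemma \ref{lem:recover} therefore defines operators $L_1,L_2$ on $T_xM$, and $\pi(\widetilde C_x)$ is their spectral curve. They are holomorphic in $x$, being obtained by inverting an isomorphism of holomorphic vector bundles over $M$.

Fix $x_0\in M$. Choose $(t_1,t_2)$ so that the line $\ell$ through $e$ and $(0:t_1:t_2)$ meets $C_{x_0}$ in $n$ distinct points, and put $K=t_1L_1+t_2L_2$. The curve $\Lambda=\pi^{-1}(\ell)$ is smooth and transversal to $\widetilde C_{x_0}$ at their $n$ common points. Take a local coordinate on $\Lambda$ near the $i$-th point, and let $z_i(x)$ be the coordinate of the nearby point of $\Lambda\cap\widetilde C_x$.

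Up to a non-zero factor, $\dd z_i(X)$ is the value of the normal section $X$ at that point. By Lemma \ref{lem:recover}(a), the functions $z_1,\dots,z_n$ are coordinates on $M$ near $x_0$. The image of the $i$-th point under $\pi$ has the form $(-\lambda_i(z_i):t_1:t_2)$. Evaluating \eqref{eq:rel} there gives
$$
\dd z_i(KX)=\lambda_i(z_i)\,\dd z_i(X).
$$
So $K=\diag(\lambda_1(z_1),\dots,\lambda_n(z_n))$, which is a Nijenhuis operator. The tensor $\mathcal N_K(x_0)$ is polynomial in $(t_1,t_2)$ and vanishes for generic values, hence for all values. Thus $L_1$ and $L_2$ are compatible.

\emph{From a pair to a surface.} After shrinking $M$, the set
$$
\Sigma=\{(x,t)\in M\times\PP^2:\ t\in C_x\}
$$
is a manifold of dimension $n+1$, fibred over $M$ by smooth curves. At $(x,t)\in\Sigma$ put
$$
\mathcal F_{(x,t)}=\im L(t)\oplus0\subset T_xM\oplus T_t\PP^2 .
$$
This is a holomorphic distribution of rank $n-1$, and it is tangent to $\Sigma$ by \eqref{eq:key}.

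We claim that $\mathcal F$ is integrable. Suppose first that the line through $e$ and $t$ meets $C_x$ in $n$ distinct points. By Theorem \ref{thm:diag}, near $x$ we have $t_1L_1+t_2L_2=\diag(\lambda_i(x^i))$, with $t_0=-\lambda_1$ at $x$, say. Then $\{x^1=\mathrm{const}\}\times\{t\}$ is an integral manifold of $\mathcal F$ through $(x,t)$. Such points form an open dense subset of $\Sigma$. The Frobenius condition therefore holds on all of $\Sigma$, including the points where eigenvalues collide.

The compact curve $\{p\}\times C$ is nowhere tangent to $\mathcal F$. Choose a $C^\infty$ submanifold $S\subset\Sigma$ of real dimension four that contains this curve and is transversal to $\mathcal F$. The local holomorphic first integrals of $\mathcal F$ give $S$ a complex structure. Near $\{p\}\times C$, projection along the leaves is a holomorphic submersion $\nu:\Sigma\to S$, and the germ of $(S,\nu)$ is canonical up to isomorphism. The projection $\Sigma\to\PP^2$ is constant on the leaves, so it equals $\pi\circ\nu$ for a holomorphic map $\pi$.

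The curves $\nu(\{x\}\times C_x)$ are deformations of $C$ in $S$. Their normal bundles have fibres $T_xM/\im L(t)$, so they are the bundles $E$ of \eqref{eq:res}. By Lemma \ref{lem:coh}(a), the surface is admissible and the natural map $T_xM\to H^0(E)$ is an isomorphism. Hence $M$ is the Kodaira family.

\emph{The constructions are mutually inverse.} If we start from a pair, its operators satisfy \eqref{eq:rel} by the definition of $E$. They are therefore recovered, by the uniqueness in Lemma \ref{lem:recover}(b).

If we start from a surface, then $\pi$ identifies the incidence manifold $\{(x,u):u\in\widetilde C_x\}$ with $\Sigma$. Its projection to $S$ is a submersion, because $F_x$ is globally generated. The kernel of the differential of this projection consists of the normal sections vanishing at $u$. By Lemma \ref{lem:recover}(b) this kernel is $\mathcal F$, so $(S,\pi)$ is recovered.
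\end{proof}

\section{Proof of Theorem \ref{thm:pairs} and Corollary \ref{cor:env}}\label{sec:pairs}

Let $(S,\pi)$ be an admissible surface. The differential of $\pi$ induces a map of normal bundles
$$
\delta:F\to\OO_C(n),
$$
which is the Jacobian of $\pi$ along $C$. The curves $\pi(\widetilde C_x)$ have equations $\chi=0$, so up to sign
\begin{equation}\label{eq:delta}
\delta(X)=\partial_X\chi|_C\qquad\text{for }X\in T_pM=H^0(F).
\end{equation}
The form $\partial_X\chi$ has no $t_0^n$ term, so it vanishes on $C$ only if it is zero. By \eqref{eq:key}, $\dd\chi=0$ at $p$ if and only if $\tau=0$ at $p$. Thus the assumption on traces in part (b) means precisely that $\delta\ne0$.

Suppose that $\delta\ne0$, and let $D=\sum m_jq_j$ be its divisor of zeros. Then
$$
F(-1)\cong\OO_C(n-1)(-D).
$$
The genus of $C$ is $\frac12(n-1)(n-2)$. By Riemann--Roch, this bundle has Euler characteristic zero exactly when $\deg D=N$. It has no sections exactly when no non-zero form of degree $n-1$ vanishes on $D$. So admissibility is equivalent to the two conditions on $D$ in the theorem.

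The map $\pi$ is locally biholomorphic at the points of $C\setminus D$, and its germs at the $q_j$ are branchings of orders $m_j$. These germs determine $(S,\pi)$. Indeed, given isomorphisms between the branchings of $(S,\pi)$ and of $(S',\pi')$, we extend them along $C\setminus D$ by $\pi'^{-1}\circ\pi$.

Every collection of branchings satisfying the conditions on $D$ occurs. Take a thin neighbourhood in $\PP^2$ of the curve $C$ with small discs around the $q_j$ removed. Glue the source of each $\pi_j$ to it by means of $\pi_j$, along an annulus in $C$ around $q_j$. The result is a surface with a map to $\PP^2$ whose Jacobian has divisor $D$ along $C$, so it is admissible.

By Proposition \ref{prop:surface}, the pairs in part (b) are therefore classified by their branchings. It remains to identify them with the models in part (a).

Since $\delta$ is injective on sections, \eqref{eq:delta} shows that the characteristic map embeds the germ of $M$ in $\mathcal P$. The curves of its image lift through every $\pi_j$, by construction. Conversely, suppose a family of plane curves through $C$ lifts through every $\pi_j$. The local lifts, together with $\pi^{-1}$ away from $D$, give a family of curves in $S$. By Kodaira's theorem this family is induced from $M$. Hence the submanifold in (a) exists and is unique.

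Finally, at every point of $M$ near $p$, the injective map $\delta$ turns \eqref{eq:rel} into \eqref{eq:syz}. So \eqref{eq:syz} has a unique solution, namely the pair attached to $(S,\pi)$. This proves Theorem \ref{thm:pairs}.\qed

\medskip

We turn to Corollary \ref{cor:env}. By the Morse lemma with a parameter, a simple fold can be written as
$$
(s,w)\mapsto\bigl(s,\gamma(s)+w^2\bigr).
$$
The distinguished curve is $w=w_0(s)$, where $w_0$ has a simple zero at $s=0$. Thus $f_0-\gamma=w_0^2$, and the curve of critical values $\Gamma=\{y=\gamma(s)\}$ has simple tangency with $C$. Conversely, such a curve $\Gamma$ determines the fold, because the two choices $\pm w_0$ give isomorphic branchings.

A curve $y=f(s)$ near $C$ is tangent to $\Gamma$ if and only if the critical value of $f-\gamma$ near $s=0$ vanishes. This critical value is a holomorphic function on $\mathcal P$ near $\chi_0$. Its differential at $\chi_0$ is a non-zero multiple of evaluation at the point of tangency.

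The $N$ points of tangency impose independent conditions on forms of degree $n-1$, and hence on forms of degree $n$. Since $\chi_0$ vanishes at them, the $N$ differentials are independent on $T_{\chi_0}\mathcal P$. So the tangency conditions define an $n$-dimensional submanifold of $\mathcal P$. Along it, each $f-\gamma$ is the square of a holomorphic function, again by the Morse lemma with parameters. Its curves therefore lift through all the folds, and it is the manifold $M$ of Theorem \ref{thm:pairs}. The remaining assertions follow from parts (b) and (c).\qed

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

Let $L_1,L_2,L_3\in\mathcal V$ be in general position at $p$. The planes through $e$ form a linear system without base points on $C_p$. By Bertini's theorem, after a linear change of the triple we may assume that the pair $L_1,L_2$ is also in general position at $p$. Both conditions persist on a neighbourhood $U$ of $p$. In the real case, the results of Section \ref{sec:alg} are applied to the complexified tangent spaces.

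We write $X\otimes\tau$ for the operator $Y\mapsto\tau(Y)X$. The plan is to find a flat torsion-free connection such that
\begin{equation}\label{eq:conn}
\nabla_XL=X\otimes\dd\tr L
\end{equation}
for every $L\in\mathcal V$.

For any connection with torsion $\Theta$, we have
\begin{equation}\label{eq:torsion}
\begin{aligned}
\mathcal N_L(X,Y)={}&(\nabla_{LX}L)Y-(\nabla_{LY}L)X-L(\nabla_XL)Y+L(\nabla_YL)X\\
&-\Theta(LX,LY)+L\Theta(LX,Y)+L\Theta(X,LY)-L^2\Theta(X,Y).
\end{aligned}
\end{equation}
If \eqref{eq:conn} holds, the first line on the right cancels. With the coordinate connection, this shows that the operators \eqref{eq:affine} do form a Nijenhuis pencil.

\emph{Step 1: uniqueness.} At each point of $U$ there is at most one torsion-free connection satisfying \eqref{eq:conn} for $L_1$ and $L_2$. Indeed, if $\nabla$ and $\nabla'$ both do, then the operator $\nabla_X-\nabla'_X$ commutes with $L_1$ and $L_2$. By Lemma \ref{lem:coh}(b) it equals $\alpha(X)\Id$. The absence of torsion gives $\alpha(X)Y=\alpha(Y)X$, so $\alpha=0$.

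\emph{Step 2: existence for the triple.} Fix a point of $U$ and local coordinates, and put
$$
B_X(t)=\partial_XL(t)-X\otimes\tau(t).
$$
Then $B_X(e)=0$, and by \eqref{eq:key}
$$
\tr(\adj L\cdot B_X)=\partial_X\chi-\tau(\adj L\cdot X)=0 .
$$
Proposition \ref{prop:alg}(i) gives $B_X=[P_X,L]$, and we may take $P_X$ linear in $X$. At our point, the connection $\nabla'_X=\partial_X-P_X$ satisfies \eqref{eq:conn} for all $L(t)$.

Let $\Theta$ be its torsion. For $t\in C$, apply $\xi$ to \eqref{eq:torsion} with $L=L(t)$. Since $\mathcal N_L=0$ and $\xi L=0$, we obtain $\xi(\Theta(LX,LY))=0$. By Proposition \ref{prop:alg}(ii),
$$
\Theta(X,Y)=\alpha(X)Y-\alpha(Y)X .
$$
Hence $\nabla_X=\nabla'_X-\alpha(X)\Id$ is torsion-free and still satisfies \eqref{eq:conn}.

So at each point of $U$ the Christoffel symbols are the unique solution of a linear system with smooth (respectively holomorphic) coefficients. They are therefore smooth (respectively holomorphic), and real in the real case.

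\emph{Step 3: flatness.} Let $R$ be the curvature of $\nabla$. Differentiating \eqref{eq:conn} gives
\begin{equation}\label{eq:curv}
[R(X,Y),L(t)]=Y\otimes\nabla_X\tau(t)-X\otimes\nabla_Y\tau(t).
\end{equation}
For $t\in C$, apply $\xi$ on the left and $v$ on the right. The commutator disappears, and the form $h(X,Z)=(\nabla_X\tau)(Z)$ satisfies
$$
\xi(Y)\,h(X,v)=\xi(X)\,h(Y,v).
$$
Moreover $h(e)=0$, because $\tau(e)=0$. As $n\ge3$, Proposition \ref{prop:alg}(iii) gives $\nabla\tau=0$.

By \eqref{eq:curv} and Lemma \ref{lem:coh}(b), we now have $R(X,Y)=\rho(X,Y)\Id$. The first Bianchi identity reads
$$
\rho(X,Y)Z+\rho(Y,Z)X+\rho(Z,X)Y=0 .
$$
Taking $X,Y,Z$ linearly independent shows that $\rho=0$. So $\nabla$ is flat.

\emph{Step 4: the other members of the pencil.} Let $K\in\mathcal V$ and $x\in U$. For small $\varepsilon\ne0$, the triple $L_1,L_2,L_3+\varepsilon K$ is in general position near $x$. Steps 2 and 3 apply to it, and by Step 1 they produce the same connection $\nabla$. Subtracting the equations for $L_3$, we get
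$$
\nabla_XK=X\otimes\dd\tr K,\qquad\nabla\,\dd\tr K=0 .
$$
In flat coordinates of $\nabla$, this means that $\dd\tr K=c_j\,\dd x^j$ with constant $c_j$, and $\partial_lK^i_j=\delta^i_lc_j$. Thus $K^i_j=a^i_j+x^ic_j$.

In any coordinates in which $\mathcal V$ has this form, the coordinate connection satisfies \eqref{eq:conn}. By Step 1 it equals $\nabla$, so the coordinates are unique up to affine transformations.

Finally, the affine pencil contains constant triples in general position. By what we have proved, no pencil of germs containing it has dimension greater than $n^2+n$. So it is maximal, and the proof is complete.\qed

\section{Appendix A: Proof of Lemma \ref{lem:coh}(d)}

By \eqref{eq:EE}, we have $E^{-1}\otimes E'(1)\cong E'^{\,2}(2-n)$. Write $\varphi=L^*$ and consider on $\PP^3$ the complex
\begin{equation}\label{eq:sym}
0\to\Lambda^2T^*\otimes\OO(-2)\to T^*\otimes T^*\otimes\OO(-1)\to S^2T^*\otimes\OO\to E'^{\,2}\to0 .
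\end{equation}
Its first two maps are $a\wedge a'\mapsto a\otimes\varphi a'-a'\otimes\varphi a$ and $a\otimes b\mapsto\varphi a\cdot b$. The last one is the symmetric square of the quotient map in \eqref{eq:res}.

We check that \eqref{eq:sym} is exact. Locally there are bases $a_i$ of the source and $b_i$ of the target of $\varphi$ such that $\varphi a_i=\epsilon_ib_i$, with $\epsilon_1=\chi$ and $\epsilon_i=1$ for $i>1$. The first three terms of \eqref{eq:sym} then split into summands indexed by the monomials $b_ib_j$.
\begin{itemize}
\item For $i<j$ the summand is the Koszul complex of $(\epsilon_i,\epsilon_j)$. It is exact because $\epsilon_j=1$.
\item For $i=j$ the summand is multiplication by $\epsilon_i$. It is injective, with cokernel $\OO_C$ for $i=1$ and zero otherwise.
\end{itemize}
This proves exactness.

Now twist \eqref{eq:sym} by $\OO(2-n)$. For $n\ge3$, the groups
$$
H^0\bigl(\PP^3,\OO(2-n)\bigr),\qquad H^1\bigl(\PP^3,\OO(1-n)\bigr),\qquad H^2\bigl(\PP^3,\OO(-n)\bigr)
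$$
all vanish. Splitting the complex into two short exact sequences, we get $H^0\bigl(E'^{\,2}(2-n)\bigr)=0$.\qed

\section{Appendix B: The assumptions of Theorem \ref{thm:rigid}}

\begin{Ex}[Two operators are not enough]
For a pair of the form \eqref{eq:affine}, the determinant $\chi$ is an affine function of $x$. So the common zeros of $\chi$ and of all the $\partial_X\chi$ do not depend on $x$.

For a pair from Corollary \ref{cor:env}, near a point of tangency we have $f(s,x)=\gamma(s)+w(s,x)^2$ and $\partial_Xf=2w\,\partial_Xw$. The point $\{w=0\}$ is thus one of these common zeros. Since $F$ is globally generated, \eqref{eq:delta} shows that some $\partial_Xf$ has only a simple zero there. Hence $\partial_Xw\ne0$, and the point moves with $x$. So none of these pairs has the form \eqref{eq:affine} in any coordinates.
\end{Ex}

\begin{Ex}[Smoothness of the spectral surface cannot be dropped]
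The pencil of Type 3 contains constant pairs in general position, since symmetric matrices of corank at least two have codimension three. Suppose that it had the form \eqref{eq:affine} in some coordinates. By Step 1 of Section \ref{sec:rigid}, these would be affine functions of $x$. This is impossible, because the pencil contains $xx^\top$, whose entries are quadratic.
\end{Ex}

\begin{Ex}[Dimension two]
On a surface, an operator with constant trace $a$ and constant determinant $b$ satisfies
$$
\mathcal N_L(X,LX)=(L^2-aL+b\,\Id)[X,LX]=0 .
$$
If it is nowhere scalar, it is therefore a Nijenhuis operator. Hence the operators that are constant in the frame $\partial_x$, $\exp(xy)\,\partial_y$ form a four-dimensional pencil. Its spectral surface is a smooth quadric.

All traces in this pencil are constant. If it had the form \eqref{eq:affine}, all its members would be constant in some coordinates. Diagonalising the projections onto the two frame vectors, we could take these coordinates to be $u(x)$ and $w(y)$. The operator sending the first frame vector to the second would then have the constant entry $\exp(xy)\,w'(y)/u'(x)$. This is impossible.
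\end{Ex}

\end{document}
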